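# Long-Lived Oscillations of a Weakly Kicked Heavy-Hex Magnet in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven Ising magnet on the heavy-hex lattice shows subharmonic magnetization oscillations on quantum hardware. The evidence that they survive in the thermodynamic limit comes from finite-size fits and extrapolated tensor-network simulations. It covers at most 40 cycles and is confined to ladders. Here we prove that the same circuit, started from the same state, oscillates in the thermodynamic limit whenever the transverse angle $\theta_x$ is small and the other two angles avoid finitely many resonance conditions. The amplitude is of order $\theta_x^2$ and is given in closed form. The oscillation lasts for at least of order $\theta_x^{-6}$ cycles on ladders of any fixed width, and $\theta_x^{-5}$ cycles on the two-dimensional lattice. We compute the frequencies to second order and show that, at the experimental interaction and longitudinal angles, the boundary carries its own spectral lines below a bulk line that survives in two dimensions. The threshold on $\theta_x$ is not evaluated, and we make no claim at the experimental value $\theta_x\approx\pi/6$.

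## I. Introduction

An interacting quantum system under periodic driving generally heats, but approximate conservation laws can postpone this for a very long time [1–3]. Such laws explain why an observable settles near a prethermal plateau. They do not explain why it should keep oscillating about the plateau, because oscillation also requires phase coherence between excitations that move and collide.

Leviatan *et al.* [4] observed such oscillations in a Floquet Ising magnet on heavy-hex patches of up to 74 qubits, for up to 30 cycles. From a phenomenological fit to five sizes, they inferred a nonzero amplitude on infinite ladders. They left open the two-dimensional lattice, later times, and the mechanism, including the role of the coordination number. Kshetrimayum *et al.* [5] then reproduced the data with extrapolated tensor networks and reached 40 cycles. They found the oscillation on an infinite ladder, traced it to boundary spins, and resolved none at that period in the two-dimensional bulk.

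Oscillations after weak quenches have a known quasiparticle interpretation. Lin and Motrunich [6] identified their frequency with a gap and argued that they eventually decay. Delfino and Sorba [7] obtained undamped oscillations in perturbation theory, while Robertson, Senese and Essler [8] found decay using truncated equations of motion. These treatments do not bound their errors at late times. A recent rigorous analysis of spin-wave dynamics [9] treats two magnons, whereas a global quench creates a number proportional to the volume.

In this work, we prove that oscillations persist in the circuit of Ref. [4] at weak transverse drive, with error bounds independent of system size. The mechanism is geometric. A flipped spin precesses at a frequency fixed by its coordination number, and in the heavy-hex bulk adjacent sites never have the same coordination number. A flip can therefore move only at fourth order in $\theta_x$, except along short boundary chains. The flips are also dilute, with density of order $\theta_x^2$. We turn these two facts into a bound on the full interacting dynamics.

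Two ingredients are adapted from earlier work. The change of frame is a finite-order version of the normal forms of Refs. [1–3], in particular that of De Roeck and Verreet for kicked Ising models [2]. Slowly varying weighted particle numbers were used to bound transport by Faupin, Lemm and Sigal [10]. The new step is to control the *phase coherence* of the excitations at nonzero density, far beyond the time at which they begin to move.

## II. A prethermal Floquet magnet at weak transverse drive

We consider the circuit of Ref. [4],

$$
U_F=U_3U_2U_1,\qquad U_r=e^{-i\theta_{zz}C_r/2}\,e^{-i\theta_zZ_\Sigma/2}\,e^{-i\theta_xX_\Sigma/2},\tag{1}
$$

on $N_q$ qubits. Here $X_\Sigma=\sum_xX_x$, $Z_\Sigma=\sum_xZ_x$, and $C_r$ sums $Z_xZ_y$ over the bonds of colour $r$ in a proper three-colouring of the bonds. The initial state is $|\mathbf 0\rangle=|0\cdots0\rangle$. We write $M_{z=2}(N_c)$ for the average of $\langle Z_x\rangle$ after $N_c$ cycles over the $N_2$ sites of coordination number two. Throughout, $\varepsilon=\theta_x$.

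Every site has coordination number $z_x\in\{2,3\}$, and no two sites with $z=3$ are adjacent. This implies $N_2\ge 3N_q/5$. Deleting all bonds between sites of different coordination splits the graph into *segments* of three kinds:

- a single site with $z=3$;
- a *bridge*, which is a single site with $z=2$ between two sites with $z=3$;
- a *chain* of two or more sites with $z=2$, which occurs only on a boundary.

We assume that segments have at most $\ell$ sites, and that balls of radius $r$ have at most $\Gamma(1+r)^d$ sites. Ladders of fixed width have $d=1$. Arbitrary patches of plaquettes, and tori, have $d=2$. The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $\theta_z,\theta_{zz},\ell,\Gamma$ unless stated otherwise. They never depend on $N_q$, $N_c$ or $\varepsilon$.

We impose the nonresonance conditions

$$
3\theta_{zz}\notin2\pi\mathbb Z,\qquad 3a\theta_z+b\theta_{zz}\notin2\pi\mathbb Z\quad(a,b\in\mathbb Z,\ 1\le|a|\le9,\ |b|\le27).\tag{2}
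$$

They hold on an open set of full measure. Since $\pi$ is irrational, they hold at the couplings reported in Ref. [4],

$$
\theta_{zz}=\pi/3,\qquad 3\theta_z=0.34.\tag{3}
$$

We call a flipped spin a magnon. At $\varepsilon=0$, a lone magnon at $x$ gains a phase $\varphi_{x,r}$ in step $r$. This phase is $\theta_z+\theta_{zz}$ if $x$ has a bond of colour $r$, and $\theta_z$ otherwise. Define

$$
\Omega_x=3\theta_z+z_x\theta_{zz},\qquad 
\kappa_x=1+e^{-i\varphi_{x,1}}+e^{-i(\varphi_{x,1}+\varphi_{x,2})},\qquad
\alpha_x=\frac{i\varepsilon\,\kappa_x}{2(e^{-i\Omega_x}-1)}.\tag{4}
$$

We write $\Omega$ for the diagonal matrix with entries $\Omega_x$, and $\Omega_2=3\theta_z+2\theta_{zz}$. The factor $\kappa_x$ could vanish only if $\varphi_{x,1}\equiv\pm2\pi/3$, which Eq. (2) excludes.

## III. Floquet oscillations in the thermodynamic limit

Our main result reduces the magnetization of the interacting circuit to the motion of one magnon.

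**Theorem 1.** *Assume Eq. (2). There is $\varepsilon_0>0$, depending only on $\theta_z,\theta_{zz},\ell,\Gamma$, such that the following holds for $0<\varepsilon\le\varepsilon_0$, on every graph and colouring as above. There is an $N_q\times N_q$ unitary matrix $u$ with*

$$
\frac1{N_q}\sum_x\Big|\langle Z_x\rangle_{N_c}-1+2\big|(u^{N_c}\alpha-\alpha)_x\big|^2\Big|\le C\varepsilon^4(1+\varepsilon^4N_c)^d\tag{5}
$$

*for all $0\le N_c\le\varepsilon^{-4-2/d}$. The matrix $u$ commutes with the projector $P_2$ onto the sites with $z=2$, and with all symmetries of the coloured graph. Moreover,*

$$
\big\|u-e^{i(\Omega+\varepsilon^2K)}\big\|\le C\varepsilon^4,\tag{6}
$$

*where $K$ is Hermitian, independent of $\varepsilon$, and block diagonal in the segments.*

The proof is given in Apps. A–C, and $K$ is computed in App. D.

Let $\mu$ be $4/N_2$ times the spectral measure of $u$ in the vector $P_2\alpha$, with frequencies taken in $(\Omega_2-\pi,\Omega_2+\pi]$. Summing Eq. (5) over the sites with $z=2$ gives

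$$
M_{z=2}(N_c)=1-A+\int\cos(\omega N_c)\,d\mu(\omega)+O\big(\varepsilon^4(1+\varepsilon^4N_c)^d\big).\tag{7}
$$

The positive measure $\mu$ has total mass

$$
A=\frac1{N_2}\sum_{x:\,z_x=2}A_x,\qquad A_x=4|\alpha_x|^2=\frac{\theta_x^2\,|\kappa_x|^2}{4\sin^2(\Omega_x/2)}.\tag{8}
$$

In particular, $A\ge c\varepsilon^2$ at every system size. Equations (4) and (8) also give the dependence on coordination number. At the couplings (3), $A_x/\theta_x^2$ is $0.83$ for $z=3$. For $z=2$ it is $0.92$ or $1.81$, depending on the colours at the site.

We next pass to infinite systems. In $N_c$ cycles an operator spreads over at most $3N_c$ bonds, so $\langle Z_x\rangle$ is well defined on an infinite lattice. For a periodic colouring, its average over a unit cell is the thermodynamic limit of the magnetization.

**Corollary 2.** *Consider an infinite ladder of any fixed width ($d=1$), or the infinite heavy-hex lattice ($d=2$). Let the colouring be periodic, with $q$ sites of coordination two per unit cell. Then Eq. (7) holds with $\mu$ consisting of at most $q$ sharp lines, at frequencies $\Omega_2+O(\varepsilon^2)$. There is $c>0$, depending also on $q$, such that for small $\varepsilon$ and every integer $1\le T\le c\,\theta_x^{-4-2/d}$,*

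$$
\Big[\frac1T\sum_{N_c=0}^{T-1}\big(M_{z=2}(N_c)-1+A\big)^2\Big]^{1/2}\ge\frac{A}{4\sqrt q}.\tag{9}
$$

*Proof.* Close the lattice into a ring or torus so large that no light cone wraps around it within $\varepsilon^{-6}$ cycles. This leaves the magnetization unchanged. The periodic vectors supported on sites with $z=2$ form a $q$-dimensional space that contains $P_2\alpha$ and is invariant under $u$. Hence $\mu$ has at most $q$ atoms, and Eq. (6) locates them.

The signal $s(n)=\int\cos(\omega n)\,d\mu$ is a sum of $2q$ exponentials with weights $p_j\ge0$ and $\sum_jp_j=A$. The Fejér kernel $\sum_{|n|<T}(1-|n|/T)e^{i\omega n}$ is nonnegative, and equals $T$ at $\omega=0$. Therefore

$$
2\sum_{n=0}^{T-1}s(n)^2\ge\sum_{|n|<T}\Big(1-\frac{|n|}T\Big)s(n)^2\ge T\sum_jp_j^2\ge\frac{TA^2}{2q}.
$$

The root mean square of $s$ is thus at least $A/(2\sqrt q)$. For small $c$ and $\varepsilon$, the error in Eq. (7) is at most half of this. ∎

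The frequencies stay away from $2\pi\mathbb Z$, so the time average of $s$ is $O(A/T)$. Equation (9) therefore describes an oscillation and not an offset. Its right-hand side does not decrease with $T$, up to $c\,\theta_x^{-6}$ cycles on ladders and $c\,\theta_x^{-5}$ cycles in two dimensions.

Finally, we separate bulk from boundary. Write $A=A_{\rm b}+A_{\rm ch}$ for the contributions of bridges and chains to Eq. (8). On every bridge, $K$ equals the same number $K_{\rm b}$, given in App. D. Set $\omega_{\rm b}=\Omega_2+\varepsilon^2K_{\rm b}$.

**Corollary 3.** *(a) On every graph and colouring as above, for $N_c\le\varepsilon^{-4}$,*

$$
\big|M_{z=2}(N_c)-1+A-A_{\rm b}\cos(\omega_{\rm b}N_c)\big|\le A_{\rm ch}+C(\varepsilon^4+\varepsilon^6N_c).\tag{10}
$$

*(b) At the couplings (3), $K_{\rm b}\approx0.47$, and*

$$
\mu\{|\omega-\omega_{\rm b}|<\varepsilon^2/10\}\ge A_{\rm b}-C\varepsilon^4,\tag{11}
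$$

$$
\tfrac1{17}A_{\rm ch}-C\varepsilon^4\le\mu\{\omega<\Omega_2-\varepsilon^2\}\le A_{\rm ch}+C\varepsilon^4.\tag{12}
$$

*Proof.* Let $u_0=e^{i(\Omega+\varepsilon^2K)}$. By Eq. (6), $\|u^k-u_0^k\|\le C|k|\varepsilon^4$ for all integers $k$. Replacing $u$ by $u_0$ in Eq. (7) gives (a).

For (b), App. D shows that on every chain $K\ge-23$, and that the mean of $K$ in the restriction of $\alpha$ to the chain is at most $-3.3$. The fraction $p$ of that vector's weight at eigenvalues $\le-2$ then obeys $-23p-2(1-p)\le-3.3$. Hence $p>1/17$.

To transfer these statements from $u_0$ to $u$, take a smooth bump $\chi$ on the circle whose width is of order $\varepsilon^2$. Its Fourier coefficients satisfy $\sum_k|k||\hat\chi_k|\le C\varepsilon^{-2}$, so $\|\chi(u)-\chi(u_0)\|\le C\varepsilon^2$. A bump around $\omega_{\rm b}$ gives Eq. (11), which also implies the upper bound in Eq. (12). A bump equal to one on $[\Omega_2-24\varepsilon^2,\Omega_2-2\varepsilon^2]$, and vanishing above $\Omega_2-\varepsilon^2$, gives the lower bound. ∎

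The weight of the boundary lines is thus proportional to the fraction of sites in chains. In two dimensions this fraction is zero. There the magnetization is a single cosine at full amplitude for $N_c\ll\theta_x^{-4}$, for any colouring.

The period can be tuned. For example, $\Omega_2=5\pi/12$ gives a bulk period of $4.8+O(\theta_x^2)$ cycles, and is compatible with Eq. (2) for all but finitely many $\theta_{zz}$ modulo $2\pi$.

## IV. Comparison with experiment and classical simulation

| | Ref. [4] | Ref. [5] | This work |
|---|---|---|---|
| Method | Experiment and size fit | Extrapolated tensor networks | Proof |
| Angles | One point, $\theta_x\approx\pi/6$ | The same point | Almost all $\theta_z,\theta_{zz}$, with small $\theta_x$ |
| Infinite ladder | Inferred, width two | Seen at one width | Proved at every width |
| Two dimensions | Open | None resolved at period 4.8 | Bulk oscillation proved |
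| Cycles | Up to 30 | Up to 40 | $c\,\theta_x^{-6}$ (ladders), $c\,\theta_x^{-5}$ (plane) |

Corollary 3 gives a controlled counterpart of the boundary response found in Ref. [5]. Along a chain, a magnon can grow into a two-site domain without creating new domain walls, at a phase cost of only $3\theta_z$. This is the confinement process familiar from Ising chains [11]. It enters $K$ through the large factor $\cot(3\theta_z/2)$ and lowers the boundary frequencies. A magnon on a bridge has no such process.

The corollary also shows that this family of circuits does not need a boundary in order to oscillate. This is consistent with Ref. [5], which concerns a much stronger kick.

We do not identify the measured period with any line found here. At the couplings (3), the weak-drive period is $2\pi/\Omega_2\approx2.58$. The experiment has $\theta_x/\theta_z\approx4.6$, where there is no reason to trust the expansion on the chains.

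## V. Discussion

We have proved that the heavy-hex Floquet magnet oscillates with a size-independent amplitude, on ladders and in two dimensions, for a number of cycles that diverges as a high power of $1/\theta_x$. The proof includes all magnon interactions and assumes no thermalization or kinetic equation.

Two questions remain. The first is whether these lines continue to $\theta_x\approx\pi/6$, which could be tested by following the site-resolved spectra as $\theta_x$ increases. The second is the true lifetime, for which we have only lower bounds. A heuristic collision rate, the density $\theta_x^2$ times the hopping $\theta_x^4$, suggests the scale $\theta_x^{-6}$. Our bound reaches this scale on ladders and falls one power short in two dimensions.

## Appendix A: Effective Floquet generator

Let $b_x=|0\rangle\langle1|_x$ and $n_x=b_x^\dagger b_x$. For a set of sites $S$, let $N_S=\sum_{x\in S}n_x$, let $P_S$ project onto $N_S=0$, and let $Q_S=1-P_S\le N_S$. The total magnon number is $\hat N$, and $|x\rangle=b_x^\dagger|\mathbf 0\rangle$.

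We choose global phases so that the diagonal part of each $U_r$ fixes $|\mathbf 0\rangle$. At $\varepsilon=0$ the circuit is then

$$
U_0=e^{i(3\theta_z\hat N+\theta_{zz}\hat N_{\rm dw})},
$$

where $\hat N_{\rm dw}$ counts domain walls.

A *local sum of strength $J$* is an operator $\sum_xh_x$, where $h_x$ is Hermitian, has norm at most $CJ$, and is supported within distance $C$ of $x$. An operator has *degree $k$* if it connects only configurations that differ on $k,k-2,k-4,\dots$ sites. Degrees add under multiplication.

**Lemma A.** *There is a circuit $W$ of bounded depth and range, analytic in $\varepsilon$ and equal to $1$ at $\varepsilon=0$, such that, up to a phase,*

$$
W^\dagger U_FW=\mathcal T e^{-i\int_0^1(H_2+H_4+H_{10})\,d\tau}\;U_0.\tag{A1}
$$

*Each $H_j(\tau)$ is a local sum of strength $\varepsilon^j$, and:*

1. *$H_2$ and $H_4$ commute with $U_0$ and with the symmetries of the coloured graph.*
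2. *Each term of $H_4$ conserves $\hat N$. Each term of $H_2$ conserves the magnon number of every segment.*
3. *Each term $h$ of $H_2$ or $H_4$, with support $X$, satisfies $h=Q_XhQ_X$.*
4. *For $k\le9$, the $k$th Taylor coefficient of $W$ has degree $k$.*

*Proof.* Treat the transverse angle as a variable $s$, and write $\operatorname{gen}V=i(\partial_sV)V^\dagger$. Then $\operatorname{gen}(VV')=\operatorname{gen}V+V(\operatorname{gen}V')V^\dagger$. For the bounded-depth circuits below, $\operatorname{gen}V$ is a local sum whose terms are analytic in $s$, with uniform bounds.

*Realizing a generator.* Given local sums $F_1,\dots,F_9$, there is a bounded-depth circuit with

$$
F:=\operatorname{gen}W=\sum_{k=1}^9s^{k-1}F_k+O(s^9).
$$

Indeed, suppose the first discrepancy is $s^{k-1}\sum_xd_x$. Multiplying $W$ on the left by $\prod_xe^{-is^kd_x/k}$ removes it and leaves lower orders unchanged. The new gates fit into a bounded number of layers.

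*Choosing the generator.* We have

$$
G:=\operatorname{gen}(W^\dagger U_FW)=W^\dagger\big(\operatorname{gen}U_F+U_FFU_F^\dagger-F\big)W.
$$

The coefficient of $s^{k-1}$ is $G_k=Y_k+U_0F_kU_0^\dagger-F_k$, where the local sum $Y_k$ is determined by $F_1,\dots,F_{k-1}$.

Split $Y_k$ into components $Y_k^{ab}$ that change $\hat N$ by $a$ and $\hat N_{\rm dw}$ by $b$. This splitting is an average over conjugations by commuting diagonal gates. It does not increase the norm of a local term, and it enlarges the support by at most one site in each direction. Conjugation by $U_0$ multiplies $Y_k^{ab}$ by $\lambda_{ab}=e^{i(3a\theta_z+b\theta_{zz})}$. Set

$$
F_k=\sum_{\lambda_{ab}\ne1}\frac{Y_k^{ab}}{1-\lambda_{ab}},\qquad\text{so that}\qquad G_k=\sum_{\lambda_{ab}=1}Y_k^{ab}.\tag{A2}
$$

The $k$th Taylor coefficient of $U_F$ has degree $k$. By induction, so do $Y_k$, $F_k$, $G_k$ and the $k$th coefficient of $W$. Thus only $|a|\le k$ and $|b|\le3k$ occur, and $F_k$ is a local sum. The operators (A2) inherit all symmetries of the coloured graph.

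By Eq. (2), $G_k$ conserves $\hat N$. An operator of odd degree changes the parity of $\hat N$, so $G_k=0$ for odd $k$.

*The second order.* The operators $Y_1$ and $F_1$ are sums of *dressed flips*, meaning a flip at $x$ times a diagonal function of the neighbours of $x$. Expanding $G$ shows that $Y_2$ is a sum of commutators of dressed flips. Dressed flips at distinct nonadjacent sites commute. Hence the off-diagonal part of $G_2$ can only exchange two adjacent, opposite spins.

If these spins have coordination numbers two and three, the exchange toggles exactly three bonds, so $b\in\{\pm1,\pm3\}$. By Eq. (2), such an exchange is absent from $G_2$. Therefore $G_2$ conserves the magnon number of every segment.

*Conclusion.* Integrate from $s=0$ to $s=\varepsilon$, with $s=\varepsilon\tau$. This gives Eq. (A1), with

$$
H_2=\varepsilon^2\tau G_2,\qquad H_4=\sum_{k=4,6,8}\varepsilon^k\tau^{k-1}G_k,
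$$

and with $H_{10}$ the termwise Taylor remainder. To obtain property 2, average each local term over the on-site rotations generated by the conserved numbers. This preserves its support and the total sum. The empty state of the support is then an eigenvector of the term. Subtracting its eigenvalue gives property 3 and changes only a global phase. ∎

Let $\mathsf h(\tau)$ be the restriction of $H_2+H_4$ to one magnon, and define

$$
u=\mathcal Te^{-i\int_0^1\mathsf h\,d\tau}\,e^{i\Omega},\qquad K_{xy}=-\tfrac12\big(\langle x|G_2|y\rangle-\delta_{xy}\langle\mathbf 0|G_2|\mathbf 0\rangle\big).\tag{A3}
$$

The part of $\mathsf h$ coming from $H_4$ has bounded range and entries $O(\varepsilon^4)$, which gives Eq. (6). By property 1, $u$ commutes with the graph symmetries and with $e^{i\Omega}$. Since $\theta_{zz}\notin2\pi\mathbb Z$, it also commutes with $P_2$.

## Appendix B: Dynamics of the dilute magnon gas

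In this appendix, expectations refer to the state $\psi(t)$ that starts from $W^\dagger|\mathbf 0\rangle$ and evolves by Eq. (A1). Each cycle consists of an instantaneous application of $U_0$, followed by unit time under $H_2+H_4+H_{10}$. The physical state after $N_c$ cycles is $W\psi(N_c)$.

### 1. Initial state

From Eq. (1), $\langle x|Y_1|\mathbf 0\rangle=e^{i\Omega_x}\kappa_x/2$. Equation (A2) then gives $i\varepsilon\langle x|F_1|\mathbf 0\rangle=\alpha_x$. Since $W=1-i\varepsilon F_1+\cdots$, Taylor expansion of local operators and property 4 yield

$$
\langle b_x\rangle_0=\alpha_x+O(\varepsilon^3),\qquad\langle n_x\rangle_0=|\alpha_x|^2+O(\varepsilon^4),\qquad\langle n_xn_y\rangle_0\le C\varepsilon^4\quad(x\ne y).\tag{B1}
$$

For the last bound, the expectation factorizes when $x$ and $y$ are far apart. When they are close, $Wb_xb_yW^\dagger|\mathbf 0\rangle$ vanishes through first order, because $F_1$ flips only one spin.

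### 2. Densities of magnons and pairs

Choose a representative site in each segment. Let $D(x,y)$ be the graph distance between the representatives of $x$ and $y$. It obeys the triangle inequality and differs from the graph distance by at most $2\ell$.

Fix a constant $r_1\ge2\ell+1$ that bounds the $D$-diameter of every local term. Fix $N_c\le\varepsilon^{-4-2/d}$, and set

$$
R=\lceil3r_1+\varepsilon^4N_c\rceil,\qquad w_{xy}=e^{-D(x,y)/R}.
$$

For $0\le t\le N_c$ we then have

$$
\varepsilon^4t\le R,\qquad t\le\varepsilon^{-6},\qquad\varepsilon^2R^d\le C,\qquad\sum_yw_{xy}\le CR^d.\tag{B2}
$$

Moving either argument of $w_{xy}$ by a bounded distance changes it by at most $Cw_{xy}/R$. Define

$$
L_x=\sum_yw_{xy}n_y,\qquad\Pi=\sum_{x\ne y}w_{xy}n_xn_y.
$$

**Lemma B.** *For $0\le t\le N_c$,*

$$
\langle\hat N\rangle=\|\alpha\|^2+O(N_q\varepsilon^4),\qquad\langle L_x\rangle\le C\varepsilon^2R^d,\qquad\langle\Pi\rangle\le CN_q\varepsilon^4R^d.\tag{B3}
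$$

*Proof.* The bounds hold at $t=0$ by Eq. (B1). All three operators are functions of the segment occupations, so they commute with $U_0$ and $H_2$. Only $H_{10}$ changes $\hat N$, by at most $CN_q\varepsilon^{10}t\le CN_q\varepsilon^4$.

Let $h$ be a term of $H_4$ with support $X$, and pick $p\in X$. Since $[h,N_X]=0$,

$$
[h,L_x]=\Big[h,\sum_{y\in X}(w_{xy}-w_{xp})n_y\Big].
$$

This operator is unchanged by multiplication with $Q_X$ on either side. Its expectation is therefore at most $C\varepsilon^4R^{-1}w_{xp}\langle N_X\rangle$ in modulus. Summing over terms and including $H_{10}$ gives

$$
\frac d{dt}\langle L_x\rangle\le\frac{C\varepsilon^4}R\langle L_x\rangle+C\varepsilon^{10}R^d.
$$

Grönwall's inequality and Eq. (B2) give the second bound.

For $\Pi$, first take pairs with one site $x\in X$ and the other site $y\notin X$. The projector $n_y$ commutes with $h$, so the same subtraction bounds their contribution by

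$$
C\varepsilon^4R^{-1}\sum_{y\notin X}w_{py}\langle N_Xn_y\rangle.
$$

For pairs inside $X$, subtract $N_X(N_X-1)$, which commutes with $h$. This replaces $w_{xy}$ by $w_{xy}-1=O(1/R)$. The resulting commutator acts only where $N_X\ge2$, so it contributes at most $C\varepsilon^4R^{-1}\langle N_X(N_X-1)\rangle$.

A term of $H_{10}$ with support $X$ contributes at most $C\varepsilon^{10}(1+\sum_{x\in X}\langle L_x\rangle)\le C\varepsilon^{10}$. Altogether,

$$
\frac d{dt}\langle\Pi\rangle\le\frac{C\varepsilon^4}R\langle\Pi\rangle+CN_q\varepsilon^{10},
$$

and Grönwall's inequality gives the third bound. ∎

### 3. Phase coherence

**Lemma C.** *The vector $\beta_x(t)=\langle b_x\rangle_t$ satisfies, in Euclidean norm,*

$$
\|\beta(N_c)-u^{N_c}\alpha\|\le C\sqrt{N_q}\,\varepsilon^3R^d.\tag{B4}
$$

*Proof.* We follow only those magnons that have no other magnon nearby, and average over the radius that defines "nearby". For $x\in\Lambda$, let

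$$
a_x^\Lambda=b_xP_{\Lambda\setminus x}.
$$

On $\Lambda$, this is the operator $|\mathbf 0\rangle\langle x|$. The ball $\Lambda(x,r)=\{y:D(x,y)\le r\}$ is a union of segments and depends only on the segment of $x$. Define

$$
\gamma_x=\frac1R\sum_{r=R}^{2R-1}\big\langle a_x^{\Lambda(x,r)}\big\rangle,\qquad p_x=\sum_{y\ne x}w_{xy}\langle n_xn_y\rangle,
$$

so that $\sum_xp_x=\langle\Pi\rangle$.

We repeatedly use one consequence of the Cauchy–Schwarz inequality. If $y\notin S$ and $O=Q_SO\,n_yQ_S$, then

$$
|\langle O\rangle|\le\|O\|\,\langle N_S\rangle^{1/2}\langle n_yN_S\rangle^{1/2}.\tag{B5}
$$

It applies to $O=a_y^\Lambda-a_y^{\Lambda'}$ whenever $S$ contains the symmetric difference of $\Lambda$ and $\Lambda'$.

*Comparing $\gamma$ with $\beta$.* Take $\Lambda'=\{x\}$, for which $a_x^{\Lambda'}=b_x$. This gives $|\beta_x-\gamma_x|^2\le C\langle L_x\rangle p_x$. By Lemma B,

$$
\|\beta(t)-\gamma(t)\|\le C\sqrt{N_q}\,\varepsilon^3R^d.\tag{B6}
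$$

*Action of $U_0$.* All neighbours of $x$ lie in $\Lambda(x,r)$ and are projected onto the empty state. Hence $U_0$ maps $\gamma$ to $e^{i\Omega}\gamma$ exactly.

*Continuous evolution.* Write $\Lambda=\Lambda(x,r)$ and $a=a_x^\Lambda$, and define the shell

$$
S_r=\{y:|D(x,y)-r|\le r_1\}.
$$

We evaluate $i\,d\langle a\rangle/dt=\langle[a,H_2+H_4+H_{10}]\rangle$. Terms supported outside $\Lambda$ commute with $a$. The remaining terms fall into four groups.

(i) *Terms of $H_2+H_4$ inside $\Lambda$.* These annihilate the empty state of $\Lambda$ and conserve the magnon number. They therefore contribute exactly $\sum_y\mathsf h_{xy}\langle a_y^\Lambda\rangle$. If $y$ is in the segment of $x$, then $\Lambda=\Lambda(y,r)$. Otherwise $\mathsf h_{xy}=O(\varepsilon^4)$, and it vanishes unless $D(x,y)\le r_1$. In that case $\Lambda$ and $\Lambda(y,r)$ differ only within $S_r$. By Eq. (B5), replacing $a_y^\Lambda$ by $a_y^{\Lambda(y,r)}$ costs at most $C\varepsilon^4\langle N_{S_r}\rangle^{1/2}\langle n_yN_{S_r}\rangle^{1/2}$.

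(ii) *Terms of $H_2$ crossing the edge of $\Lambda$.* Such a term is supported in $S_r$, away from the segment of $x$. It also commutes with the projector onto the empty state of every segment. It therefore commutes with $a$ and contributes nothing.

(iii) *Terms of $H_4$ crossing the edge of $\Lambda$.* Such a term $h$ has support $X\subset S_r$, and $[a,h]=Q_X[a,h]\,n_xQ_X$. Apply Eq. (B5) to each term and sum by Cauchy–Schwarz. The total is at most $C\varepsilon^4\langle N_{S_r}\rangle^{1/2}\langle n_xN_{S_r}\rangle^{1/2}$.

(iv) *Terms of $H_{10}$.* At most $CR^d$ of them meet $\Lambda$, so they contribute at most $C\varepsilon^{10}R^d$.

Now average over $r$. Each site belongs to at most $2r_1+1$ shells. All shells lie within $D$-distance $3R$ of the sites $x$ and $y$ above, and contain neither. Cauchy–Schwarz in $r$ therefore gives

$$
\frac1R\sum_r\langle N_{S_r}\rangle^{1/2}\langle n_yN_{S_r}\rangle^{1/2}\le\frac CR\langle L_x\rangle^{1/2}p_y^{1/2}.
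$$

Thus $i\dot\gamma=\mathsf h\gamma+\eta$, where

$$
|\eta_x|\le\frac{C\varepsilon^4}R\langle L_x\rangle^{1/2}\sum_{y:\,D(x,y)\le r_1}p_y^{1/2}+C\varepsilon^{10}R^d.
$$

By Lemma B, $\|\eta\|\le C\sqrt{N_q}\,(\varepsilon^7R^{d-1}+\varepsilon^{10}R^d)$. The one-magnon evolution is unitary, so Duhamel's formula and Eq. (B2) give

$$
\|\gamma(N_c)-u^{N_c}\gamma(0)\|\le C\sqrt{N_q}\,\varepsilon^3R^d.
$$

Combining this with Eq. (B6) at both ends, and with Eq. (B1), proves the lemma. ∎

## Appendix C: Magnetization in the laboratory frame

We now prove Eq. (5). All expectations are in $\psi(N_c)$. The physical occupation of site $x$ is $\langle W^\dagger n_xW\rangle$. Expand

$$
W^\dagger n_xW=n_x+\varepsilon T_1+\varepsilon^2T_2+\varepsilon^3T_3+O(\varepsilon^4).
$$

Each $T_k$ has bounded norm and degree $k$, and is supported in a bounded set $X\ni x$.

*First order.* The part of $F_1$ that flips $x$ is $f_xb_x^\dagger+\text{h.c.}$, where $f_x$ is a diagonal function of the set $S$ of neighbours of $x$. When $S$ is empty of magnons, $i\varepsilon f_x=\alpha_x$. Since $T_1=i[F_1,n_x]$, Eq. (B5) gives

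$$
\varepsilon\langle T_1\rangle=-2\operatorname{Re}(\bar\alpha_x\beta_x)+O\big(\varepsilon\langle N_S\rangle^{1/2}\langle n_xN_S\rangle^{1/2}\big).
$$

*Second order.* The expectation of $\varepsilon^2T_2$ in $|\mathbf 0\rangle$ is $|\alpha_x|^2$. By parity, $T_2$ does not connect $N_X=0$ to $N_X=1$. Hence

$$
\varepsilon^2\langle T_2\rangle=|\alpha_x|^2+O\big(\varepsilon^2\langle N_X\rangle+\varepsilon^2\langle N_X(N_X-1)\rangle^{1/2}\big).
$$

*Third order.* By parity, $P_XT_3P_X=0$, so $|\langle T_3\rangle|\le C\langle N_X\rangle^{1/2}$.

Sum these errors over $x$, using Cauchy–Schwarz and Lemma B. With $\nu_x=\langle n_x\rangle-|\beta_x|^2\ge0$, the result is

$$
\sum_x\Big|\langle W^\dagger n_xW\rangle-|\beta_x-\alpha_x|^2-\nu_x\Big|\le CN_q\varepsilon^4R^{d/2}.\tag{C1}
$$

Let $\delta$ be the right-hand side of Eq. (B4). Both $\delta$ and $\|\alpha\|$ are at most $C\sqrt{N_q}\,\varepsilon$. Since $u$ is unitary, $\|\beta\|^2\ge\|\alpha\|^2-2\delta\|\alpha\|$. Lemma B then gives

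$$
\sum_x\nu_x=\langle\hat N\rangle-\|\beta\|^2\le CN_q\varepsilon^4R^d.
$$

Replacing $\beta$ by $u^{N_c}\alpha$ in Eq. (C1) costs at most $\delta(\delta+4\|\alpha\|)\le CN_q\varepsilon^4R^d$. Finally, $Z_x=1-2n_x$ and $R\le C(1+\varepsilon^4N_c)$. This proves Eq. (5) and completes the proof of Theorem 1. ∎

## Appendix D: Bulk and boundary frequencies

### 1. The matrix $K$

Let $\Phi_r(\sigma)$ be the phase that a configuration $\sigma$ gains from the diagonal layers before step $r$. Its eigenvalue under $U_0$ is $\lambda_\sigma=e^{i\Phi_4(\sigma)}$. Then

$$
U_F=U_0\,e^{-i\varepsilon X(3)/2}e^{-i\varepsilon X(2)/2}e^{-i\varepsilon X(1)/2},
$$

where $X_{\sigma'\sigma}(r)=e^{i[\Phi_r(\sigma)-\Phi_r(\sigma')]}$ for configurations that differ by one flip.

Let $U^{(k)}$ and $W^{(k)}$ denote Taylor coefficients. The vanishing of the first order in $W^\dagger U_FW$ gives $W^{(1)}_{m\sigma}=U^{(1)}_{m\sigma}/(\lambda_\sigma-\lambda_m)$. For $\lambda_{\sigma'}=\lambda_\sigma$, unitarity of $W$ then reduces the second order to

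$$
-\tfrac i2\lambda_\sigma(G_2)_{\sigma'\sigma}=U^{(2)}_{\sigma'\sigma}+\sum_m\frac{U^{(1)}_{\sigma'm}U^{(1)}_{m\sigma}}{\lambda_\sigma-\lambda_m}.
$$

With $\delta_m=\Phi_4(m)-\Phi_4(\sigma)$, we have $\lambda_m/(\lambda_\sigma-\lambda_m)=-\frac12+\frac i2\cot(\delta_m/2)$. Hence

$$
-\tfrac12(G_2)_{\sigma'\sigma}=-\frac18\sum_m\sum_{r,r'=1}^3X_{\sigma'm}(r)X_{m\sigma}(r')\Big[\cot\frac{\delta_m}2-i\operatorname{sgn}(r-r')\Big].\tag{D1}
$$

*Diagonal entries.* For $\sigma'=\sigma$, each site $y$ contributes $-Z_y\,g/2$ to Eq. (D1), where

$$
g(\varphi_1,\varphi_2,\varphi_3)=\frac{3\cos\bar\varphi+2\sum_r\cos(\bar\varphi-\varphi_r)}{4\sin\bar\varphi},\qquad\bar\varphi=\frac{\varphi_1+\varphi_2+\varphi_3}2.
$$

Here $\varphi_r=\theta_z+\theta_{zz}Z_{y'}$ if $y$ has a neighbour $y'$ along colour $r$, and $\varphi_r=\theta_z$ otherwise. The function $g$ is symmetric in its arguments. With $\varphi_\pm=\theta_z\pm\theta_{zz}$, put

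$$
g_2=g(\varphi_+,\varphi_+,\theta_z),\qquad g_2'=g(\varphi_+,\varphi_-,\theta_z),
$$

$$
g_3=g(\varphi_+,\varphi_+,\varphi_+),\qquad g_3'=g(\varphi_+,\varphi_+,\varphi_-).
$$

A site with $z=2$ that has $k$ neighbours with $z=2$ then has

$$
K_{xx}=g_2+\tfrac k2(g_2-g_2')+\tfrac{2-k}2(g_3-g_3').\tag{D2}
$$

In particular, $K_{\rm b}=g_2+g_3-g_3'$. A site with $z=3$ has $K_{xx}=g_3+\frac32(g_2-g_2')$.

*Hopping along a chain.* Let $x$ and $y$ be adjacent in a chain, joined by a bond of colour $j$. The intermediate states in Eq. (D1) are the empty state, with $\delta_m=-\Omega_2$, and the pair $\{x,y\}$, with $\delta_m=3\theta_z$. Writing $\Phi_r(x)$ for the phase of one magnon at $x$, and $e_r=1$ if $j<r$ and $e_r=0$ otherwise, we obtain

$$
\begin{aligned}
K_{xy}=\frac18\sum_{r,r'}e^{i[\Phi_{r'}(y)-\Phi_r(x)]}\Big\{&\cot\frac{\Omega_2}2+i\operatorname{sgn}(r-r')\\
&-e^{2i\theta_{zz}(e_r-e_{r'})}\Big[\cot\frac{3\theta_z}2+i\operatorname{sgn}(r-r')\Big]\Big\}.
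\end{aligned}\tag{D3}
$$

Let $\kappa_x'$ be $\kappa_x$ with $\varphi_{x,j}$ replaced by $\varphi_-$. Collecting the terms that contain $\operatorname{sgn}$ into $\rho_{xy}$ gives

$$
K_{xy}=\frac18\Big[\kappa_x\bar\kappa_y\cot\frac{\Omega_2}2-\kappa_x'\bar\kappa_y'\cot\frac{3\theta_z}2\Big]+\rho_{xy},\qquad|\rho_{xy}|\le\frac32.\tag{D4}
$$

### 2. Values at the experimental couplings

All decimals below are values of the closed-form expressions above at the couplings (3). We have

$$
(g_2,\,g_2',\,g_3,\,g_3')\approx(1.581,\ 10.270,\ 1.144,\ 2.255).
$$

Equation (D2) gives $K_{xx}\approx0.47$, $-3.32$ and $-7.11$ for $k=0$, $1$ and $2$. The cotangents are $\cot(\Omega_2/2)\approx0.369$ and $\cot(3\theta_z/2)\approx5.83$. The six possible colour patterns at a chain site give:

| Shared colour $j$ | Other colour | $\lvert\kappa'\rvert^2$ | $\arg(\kappa'/\kappa)$ |
|---|---|---|---|
| 1 | 2 | 6.94 | $79.2^\circ$ |
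| 1 | 3 | 7.54 | $81.9^\circ$ |
| 2 | 1 | 6.94 | $40.8^\circ$ |
| 2 | 3 | 7.54 | $38.1^\circ$ |
| 3 | 1 | 6.37 | $0$ |
| 3 | 2 | 6.37 | $0$ |

The two ends of a bond share $j$, so their values of $\arg(\kappa'/\kappa)$ differ by less than $3^\circ$. On a chain, $\alpha_x$ is a fixed multiple of $\kappa_x$, and $|\kappa_x|\le3$. Equation (D4) therefore gives

$$
\frac{\operatorname{Re}(\bar\alpha_xK_{xy}\alpha_y)}{|\alpha_x\alpha_y|}\le\frac98(0.37)+\frac32-\frac{5.8\times6.3}8\cos3^\circ<0.
$$

Every diagonal entry on a chain is below $-3.3$. Hence the mean of $K$ in the restriction of $\alpha$ to any chain is at most $-3.3$.

Equation (D4) also gives $|K_{xy}|<7.5$. By Gershgorin's theorem, $K\ge-7.2-15>-23$ on every chain. These are the two bounds used in Corollary 3.
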